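\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ta}{\operatorname{tree-\alpha}}
\newcommand{\eps}{\varepsilon}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox) \emph{#1}\par\medskip}

\title[Logarithmic tree independence number]{Logarithmic tree independence number.\\ Stars, long thetas and three-path-configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chudnovsky, Hajebi, Lokshtanov and Spirkl showed that $n$-vertex graphs with no induced three-path-configuration (3PC) have tree independence number $O(\log^2 n)$, and this was recently lowered to $O(\log n)$. We go further in two directions. First, a 3PC-free graph with no induced $K_{1,s}$ has tree independence number $O(\log s)$. Second, the bound $O(\log n)$ holds for all graphs that exclude a fixed complete bipartite graph as an induced subgraph, and a fixed disjoint union of subdivisions of $K_{2,t}$ as an induced minor. Both bounds are asymptotically tight. We deduce a dichotomy between logarithmic and polynomial tree independence number when the excluded induced minor is sufficiently subdivided and has $2$-connected components.
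\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and $\log$ means $\log_2$. We identify a set of vertices with the subgraph it induces. Paths are induced, and connected sets are non-empty. A graph is \emph{$H$-free} if it has no induced copy of $H$. For $A\subseteq V(G)$, let $N(A)$ consist of the vertices outside $A$ that have a neighbor in $A$, let $N[A]=A\cup N(A)$, and let $\alpha(A)$ be the largest size of a stable subset of $A$. Two sets \emph{touch} if they intersect or an edge joins them; otherwise they are \emph{anticomplete}. We write $\dist_G(A,B)$ for the least length of a path from $A$ to $B$. A set $X$ \emph{separates} $A$ from $B$ if $G\setminus X$ has no such path. An \emph{induced minor} of $G$ is a graph obtained by deleting vertices and contracting edges.

A \emph{tree decomposition} $(T,\chi)$ of $G$ assigns a \emph{bag} $\chi(u)\subseteq V(G)$ to each node $u$ of a tree $T$, so that each edge lies in a bag and the nodes whose bags contain any given vertex form a non-empty subtree. The \emph{tree independence number} $\ta(G)$ is the least possible value of $\max_u\alpha(\chi(u))$; see \cite{dms}.

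A \emph{three-path-configuration}, or \emph{3PC}, is formed by three paths, every two of which together induce a cycle of length at least four. It is a \emph{theta} if the paths join two vertices, a \emph{pyramid} if they join a vertex to a triangle, and a \emph{generalized prism} if they join two triangles. As in \cite{ti2}, these triangles may share a vertex. The main result of \cite{ti2} is the following.

\begin{theorem}[Chudnovsky, Hajebi, Lokshtanov, Spirkl \cite{ti2}]\label{old}
Every $n$-vertex 3PC-free graph has tree independence number $O(\log^2n)$.
\end{theorem}

The best previous bound combines the tools of \cite{ti2} with a method of Hajebi and Spirkl \cite{hs}.

\begin{theorem}[Chudnovsky, Codsi, E S, Lokshtanov, Maier \cite{ti8}]\label{record}
Every $n$-vertex 3PC-free graph has tree independence number $O(\log n)$.
\end{theorem}

The layered wheels of Sintiari and Trotignon \cite{st} are 3PC-free and have tree independence number $\Omega(\log n)$, so no better function of $n$ is possible. Our first result replaces $n$ by the size of a largest induced star. It also allows a bounded number of pairwise anticomplete 3PCs.

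\begin{theorem}\label{star}
There is a constant $c$ such that for all $s\ge2$, every (3PC, $K_{1,s}$)-free graph $G$ satisfies $\ta(G)\le c\log s$.

More generally, for all $r,t\geq 1$ there is $c(r,t)$ such that for all $s\ge 2$, every $(K_{t,t},K_{1,s})$-free graph $G$ without $r$ pairwise anticomplete induced 3PCs satisfies $\ta(G)\le c(r,t)\log s$.
\end{theorem}

A bound depending only on $s$ was proved for 3PC-free graphs in \cite{ti3}, and a bound linear in $s$ follows from the dominated separators of \cite{ti2}. Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, Reinald and Rz\k{a}\.zewski \cite{ep} obtained a bound linear in $s$ for graphs with few anticomplete long 3PCs.

Our second result extends Theorem~\ref{record} from three paths to any number of paths, of any length. For $t\ge3$, let $\Theta_t$ consist of two vertices joined by $t$ internally disjoint paths, each with $t$ interior vertices. Let $r\Theta_t$ be the disjoint union of $r$ copies of $\Theta_t$.

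\begin{theorem}\label{wide}
For all $r\ge1$ and $t\ge3$ there is $c$ such that every non-null $K_{t,t}$-free graph $G$ with no $r\Theta_t$ induced minor satisfies $\ta(G)\le c(1+\log\alpha(G))$.
\end{theorem}

All 3PC-free graphs satisfy the hypothesis with $r=1$ and $t=3$ (Lemma~\ref{3pc}). Thus each of Theorems~\ref{star} and~\ref{wide} implies Theorem~\ref{record}, and layered wheels show that both are tight. If the clique number is bounded too, then the graphs in Theorem~\ref{wide} have bounded degeneracy, by Ramsey's theorem and \cite{ko}, and hence treewidth $O(\log n)$. This contains the logarithmic treewidth bounds for 3PC-free graphs \cite{tw3} and for sparse graphs with few anticomplete cycles \cite{ok}.

Complete bipartite graphs show that $K_{t,t}$ must be excluded in Theorem~\ref{wide}. The choice of $r\Theta_t$ is also forced, in the following sense. A \emph{branch vertex} is a vertex of degree at least three.

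\begin{theorem}\label{dichotomy}
Let $H$ be a graph whose components are $2$-connected and whose branch vertices are pairwise at distance at least three. Let $t\ge2$, and let $\mathcal G$ be the class of $K_{t,t}$-free graphs with no $H$ induced minor.
\begin{enumerate}[\rm(i)]
\item If each component of $H$ has at most two branch vertices, then the $n$-vertex graphs in $\mathcal G$ have tree independence number $O(\log n)$.
\item Otherwise, for infinitely many $n$, some $n$-vertex graph in $\mathcal G$ has tree independence number at least $\sqrt n/2$.
\end{enumerate}
\end{theorem}

We do not obtain a classification for graphs $H$ with cut vertices. For instance, we do not know whether a polylogarithmic bound holds when $H$ is a chain of copies of $\Theta_t$ glued end to end.

\subsection{Proof outline and organization}
The proofs of Theorems~\ref{old} and~\ref{record} use that any two non-adjacent vertices can be separated by a set of small stability number. This fails in the setting of Theorem~\ref{wide}, as $K_{2,n}$ shows. We separate only sets that are far apart. Section~\ref{sec:structure} prepares for this, and Section~\ref{sec:pair} does it by a halving argument. For 3PC-free graphs the halving takes place inside the neighborhoods of six vertices, which gives the bound $O(\log s)$.

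In Section~\ref{sec:common} we show that the common neighborhood of many anticomplete connected sets has logarithmic stability number. Section~\ref{sec:balls} shows how to delete a set of small stability number so that every ball of bounded radius has small weight. In Section~\ref{sec:balanced} we use these results to build balanced separators, first for $r=1$ and then by induction on $r$. The three theorems are deduced in Section~\ref{sec:end}, and Section~\ref{sec:alg} concerns algorithms.

\section{Structural results}\label{sec:structure}

Let $A,B$ be anticomplete connected sets. An \emph{$(A,B)$-link} is a path, disjoint from $A\cup B$, whose first vertex is its only vertex with a neighbor in $A$, and whose last vertex is its only vertex with a neighbor in $B$. The interior of a shortest path from $A$ to $B$ is a link, and every connected set touching both $A$ and $B$ contains a link. A \emph{$t$-configuration} consists of such sets $A,B$ together with $t$ pairwise anticomplete $(A,B)$-links, each with at least $t$ vertices. A graph has $r\Theta_t$ as an induced minor if and only if it has $r$ pairwise anticomplete $t$-configurations.

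The next lemma is known; see also \cite{ep}.

\begin{lemma}\label{3pc}
Every $3$-configuration contains a 3PC.
\end{lemma}

\begin{proof}
By moving vertices into $A$, we may assume that the links are $a_im_ib_i$ for $i=1,2,3$. Consider the union of $A$ and the six vertices $a_i,m_i$. Here $A$ is connected, each $a_i$ has a neighbor in $A$, and $a_i$ is the only neighbor of $m_i$. In this situation \cite[Lemma 4.3]{ti2} gives an induced subdivided claw, or the line graph of one, whose simplicial vertices are $m_1,m_2,m_3$. The same holds on the side of $B$. The union of the two subgraphs is a 3PC.
\end{proof}

\begin{lemma}[Hajebi, Spirkl {\cite[Lemma 6.2]{hs}}]\label{hit}
For all $t,q,\ell$ there is $h$ such that the following holds in every $K_{t,t}$-free graph. If a family of non-empty vertex sets, each of size at most $\ell$, has no $q$ pairwise anticomplete members, then some set $X$ with $\alpha(X)\le h$ meets every member.
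\end{lemma}

Applying this to the links with fewer than $\ell$ vertices gives:

\begin{corollary}\label{short}
For all $t,q,\ell$ there is $h$ with the following property. Let $A,B$ be anticomplete connected sets in a $K_{t,t}$-free graph $G$, with no $q$ pairwise anticomplete $(A,B)$-links. Then there is $X\subseteq G\setminus(A\cup B)$ with $\alpha(X)\le h$ and $\dist_{G\setminus X}(A,B)>\ell$.
\end{corollary}

The hypothesis on links holds with $q=t'$ whenever $G$ has no $t'$-configuration and $\dist_G(A,B)>t'$. The remaining two lemmas concern 3PC-free graphs.

\begin{lemma}\label{dom}
Let $G$ be 3PC-free and let $A,B$ be connected sets with $\dist_G(A,B)\ge6$. Then there is a set $Y$ with $|Y|\le6$ such that $N[Y]$ is disjoint from $A\cup B$ and separates $A$ from $B$.
\end{lemma}

\begin{proof}
Choose connected sets $A'\supseteq N[A]$ and $B'\supseteq N[B]$, and pairwise anticomplete three-vertex $(A',B')$-links $P_1,\dots,P_p$ with union $Y$, such that $A'$ and $B'$ are at distance at least four in
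\[G'=G\setminus\bigl(N[Y]\setminus(A'\cup B')\bigr).\]
This is possible with $p=0$. Take $p$ maximum; then $p\le2$ by Lemma~\ref{3pc}.

Suppose that $G'$ has a path from $A'$ to $B'$, and let $x_1,\dots,x_j$ be the interior of a shortest one. Then $j\ge3$. Add $x_4,\dots,x_j$ to $B'$, and let $P_{p+1}=x_1x_2x_3$. No $x_i$ lies in $N[Y]$, so we now have $p+1$ pairwise anticomplete links. The new graph $G'$ is an induced subgraph of the old one, so the distance condition still holds. This contradicts the choice of $p$.

Hence $N[Y]$ separates $A$ from $B$. It avoids $A\cup B$ because $Y$ avoids $N[A]\cup N[B]$.
\end{proof}

For $Y\subseteq V(G)$, let $G_Y$ be obtained from $G\setminus Y$ by contracting each component of $G\setminus N[Y]$ to a vertex. These \emph{contracted vertices} form a stable set, and the rest of $G_Y$ is $G[N(Y)]$.

\begin{lemma}\label{contract}
Let $G$ be 3PC-free and let $|Y|\le6$. Between two contracted vertices of $G_Y$ there are at most $14$ pairwise anticomplete links. Moreover, $G_Y$ is $K_{15,15}$-free and has no $3$-configuration.
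\end{lemma}

\begin{proof}
Since $G_Y$ is an induced minor of $G$, it has no $3$-configuration. Consider pairwise anticomplete links between the vertices obtained from components $F$ and $F'$. At most two of them have three or more vertices, and the others lie in $N(Y)$.

If seven are single vertices, then two of these, say $x_1,x_2$, have a common neighbor $y\in Y$. Paths from $x_1$ to $x_2$ through $F$, through $F'$ and through $y$ form a theta, a contradiction.

If seven have two vertices, then there are links $x_1z_1$ and $x_2z_2$ such that $x_1,x_2$ lie in $N(F)$ and have a common neighbor $y\in Y$. Join $x_1$ to $x_2$ through $F$, and $z_1$ to $z_2$ through $F'$, to get an induced cycle $C$. Then $C\cup\{y\}$ is a theta, a pyramid or a generalized prism, according as $y$ has zero, one or two neighbors in $\{z_1,z_2\}$. So there are at most $2+6+6$ links.

Consequently, each side of an induced $K_{15,15}$ in $G_Y$ would have at most one contracted vertex. Then $G$ would contain the theta $K_{2,3}$.
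\end{proof}

\section{Separating a pair of distant sets}\label{sec:pair}

Call $G$ \emph{$(\ell,k)$-separable} if for every induced subgraph $G'$ and all connected $A,B\subseteq G'$ with $\dist_{G'}(A,B)\ge\ell$, some $X\subseteq G'\setminus(A\cup B)$ with $\alpha(X)\le k$ separates $A$ from $B$ in $G'$. In this section we prove two separability results.

\begin{theorem}\label{sepwide}
For every $t\ge3$ there is $h$ such that every non-null $K_{t,t}$-free graph $G$ with no $t$-configuration is $(t+1,\,h(1+\log\alpha(G)))$-separable.
\end{theorem}

\begin{theorem}\label{sepstar}
There is $c$ such that for all $s\ge2$, every (3PC, $K_{1,s}$)-free graph is $(6,c\log s)$-separable.
\end{theorem}

Both follow from a lemma that adapts the recursion in \cite[Theorem 4.5]{ti2}. The new feature is that only the vertices of a prescribed set $R$ are deleted or counted.

\begin{lemma}\label{halve}
Let $\ell\ge2$, let $\Gamma$ be a graph and let $R\subseteq V(\Gamma)$. Call $(\Gamma',A,B)$ an \emph{instance} if $\Gamma'$ is an induced subgraph of $\Gamma$ and $A,B\subseteq\Gamma'$ are connected sets with $\dist_{\Gamma'}(A,B)\ge\ell$. Its \emph{free set} is $(R\cap\Gamma')\setminus(A\cup B)$.

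Suppose that the free set of every instance has a subset $X$ with $\alpha(X)\le h$ and $\dist_{\Gamma'\setminus X}(A,B)\ge2\ell$. If $j\geq 0$ is an integer and the free set of an instance has stability number less than $2^j$, then it has a subset of stability number at most $hj$ that separates $A$ from $B$ in $\Gamma'$.
\end{lemma}

\begin{proof}
We use induction on $j$. Let $j=0$, so the free set is empty. If there were a path from $A$ to $B$, we could enlarge $B$ along a shortest one until the distance is exactly $\ell$, contradicting the hypothesis.

Let $j\ge1$ and take $X$ as in the hypothesis. We may assume that one component $D$ of $\Gamma'\setminus X$ contains $A\cup B$. Let $A^+$ and $B^+$ be the sets of vertices at distance less than $\ell$ in $D$ from $A$ and from $B$, respectively. Let $B'$ be the component of $D\setminus A^+$ containing $B$, and let $A'$ be the component of $D\setminus B^+$ containing $A$.

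The set $W=D\setminus B'$ is connected and contains $A$, and all vertices of $N_D(W)$ are at distance $\ell$ from $A$. The set $B^+$ is connected and at distance more than $\ell$ from $A$, so it lies in $B'$ and avoids $N_D[W]$. Hence $N_D[W]\subseteq A'$. In other words, $D\setminus B'$ and $D\setminus A'$ are anticomplete.

Thus the free sets of the instances $(D,A,B')$ and $(D,A',B)$ are anticomplete subsets of the original free set. One of them has stability number less than $2^{j-1}$. Apply the inductive hypothesis to that instance and add $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sepwide}]
By Corollary~\ref{short}, Lemma~\ref{halve} applies with $\Gamma=G$, $R=V(G)$ and $\ell=t+1$. Take $j=1+\lfloor\log\alpha(G)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sepstar}]
The class is hereditary, so it is enough to separate connected sets $A_0,B_0$ with $\dist_G(A_0,B_0)\ge6$. Take $Y$ from Lemma~\ref{dom}, and let $\Gamma=G_Y$ and $R=N(Y)$. Then $\alpha(R)<6s$. All implicit constants in this proof are absolute.

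\sta{For every $\ell\ge1$ there is $h_\ell$ such that for all distinct contracted vertices $f,f'$, some $X\subseteq R$ with $\alpha(X)\le h_\ell$ meets every path of $\Gamma$ of length at most $\ell$ from $f$ to $f'$.\label{nodes}}

For $\ell=1$ take $X=\emptyset$. For $\ell>1$, Lemma~\ref{contract} and Corollary~\ref{short} give a set $X_0\subseteq\Gamma\setminus\{f,f'\}$ that meets all these paths, with $\alpha(X_0)$ bounded in terms of $\ell$. It has at most $\alpha(X_0)$ contracted vertices $f''$. For each of them take, by induction, a subset of $R$ meeting all paths of length at most $\ell-1$ from $f$ to $f''$. The union of these sets and $X_0\cap R$ is as required. This proves \eqref{nodes}.

\sta{$\Gamma$ and $R$ satisfy the hypothesis of Lemma~\ref{halve} with $\ell=7$ and $h=O(1)$.\label{real}}

Let $(\Gamma',A,B)$ be an instance, and call a path of $\Gamma'$ \emph{short} if it has length at most $13$. Corollary~\ref{short} gives $X_0\subseteq\Gamma'\setminus(A\cup B)$ with $\alpha(X_0)=O(1)$ meeting all short paths from $A$ to $B$. Each contracted vertex $f\in X_0$ is at distance at least four in $\Gamma'$ from some $C_f\in\{A,B\}$. So there is $X_f\subseteq\Gamma'\setminus(C_f\cup\{f\})$ with $\alpha(X_f)=O(1)$ meeting all short paths from $f$ to $C_f$. For each contracted vertex $f'\in X_f$, let $X_{f,f'}\subseteq R$ be given by \eqref{nodes} with $\ell=13$. We have defined $O(1)$ sets. Let $X$ be the intersection of their union with the free set.

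Suppose that $\Gamma'\setminus X$ has a short path from $A$ to $B$, and let $P$ be a shortest one. Its interior avoids $A\cup B$ and meets $X_0$, necessarily in a contracted vertex $f$. The subpath from $f$ to $C_f$ meets $X_f$ in an interior vertex, necessarily a contracted vertex $f'$. But the subpath from $f$ to $f'$ meets $X_{f,f'}$, and therefore meets $X$. This proves \eqref{real}.

\medskip
The sets $A_0$ and $B_0$ correspond to distinct contracted vertices. By \eqref{nodes} with $\ell=6$, followed by Lemma~\ref{halve}, these are separated in $\Gamma$ by some $X\subseteq R$ with $\alpha(X)=O(\log s)$. Then $X\cup Y\subseteq N[Y]$ separates $A_0$ from $B_0$ in $G$.
\end{proof}

\section{Large stable sets in common neighborhoods}\label{sec:common}

The result of this section is needed only when $r\ge2$. As in \cite{ok}, the idea is to delete a bounded number of vertices at a time, each time reducing a potential by a constant factor.

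\begin{theorem}\label{common}
For all $r\ge1$ and $t\ge3$ there are $p\geq 2$ and $c$ with the following property. Let $s\ge2$, and let $G$ be a $(K_{t,t},K_{1,s})$-free graph with no $r\Theta_t$ induced minor. If $D_1,\dots,D_p$ are pairwise anticomplete connected sets, then $\alpha(N(D_1)\cap\dots\cap N(D_p))\le c\log s$.
\end{theorem}

\begin{proof}
Let $m=|V(r\Theta_t)|$. Graphs with no $K_m$ minor have bounded average degree \cite{mader}. So do graphs with no $K_{t,t}$ subgraph and no induced subdivision of a fixed graph \cite{ko}. Hence there is an integer $d=d(r,t)$ such that every $K_m$-minor-free graph, and every bipartite induced subgraph of $G$, has at most $d$ times as many edges as vertices. Let $q=2dt+1$ and $\eps=m^{-3}$. The constants $C_1,C_2,C_3$ below depend only on $r$ and $t$. We choose $p$ large compared with them, and then $c\ge p$ large.

Suppose that $I$ is a stable subset of $N(D_1)\cap\dots\cap N(D_p)$ with $|I|>c\log s$. A set \emph{sees} a vertex of $I$ if it contains a neighbor of that vertex. Its \emph{trace} on $S\subseteq I$ is the set of vertices of $S$ that it sees.

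\sta{Let $S\subseteq I$, and let $\mathcal B$ be a family of pairwise anticomplete connected subsets of $G\setminus I$. The two-element traces on $S$ of members of $\mathcal B$ are the edges of a graph with no $K_m$ minor.\label{minor}}

The graph obtained by subdividing each of these edges once is an induced minor of $G$. If there were a $K_m$ minor, then this subdivision would have every $m$-vertex graph as an induced minor. This proves \eqref{minor}.

\sta{At least $p-m^2$ of the sets $D_i$ contain a path that sees more than $\eps|I|$ vertices.\label{paths}}

Otherwise, assign to each pair $\{i,j\}\subseteq\{1,\dots,m\}$ its own set $D_{ij}$ from our list that has no such path. Choose $x_1,\dots,x_m\in I$ uniformly and independently. Let $Q_{ij}\subseteq D_{ij}$ be a path seeing $x_i$ and $x_j$, chosen as a function of these two vertices. For $k\notin\{i,j\}$, it sees $x_k$ with probability at most $\eps$. With positive probability none of these events occurs. Then the $x_i$ are distinct, and we contradict \eqref{minor}. This proves \eqref{paths}.

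\medskip
Let $L_0$ be the union of $p-m^2$ such paths, taken from different sets $D_i$. Call a vertex of $L_0$ \emph{big} if it has at least $2d$ neighbors in $I$. If $J$ is a stable set of big vertices with $e$ edges to $I$, then $2d|J|\le e\le d(|I|+|J|)$, so $|J|\le|I|$ and $e\le2d|I|$. Since $L_0$ is bipartite, there are at most $2|I|$ big vertices, and they have at most $4d|I|$ edges to $I$. Delete them from $L_0$ to obtain $L$. Then $L$ has at most $p+2|I|\le3|I|$ components.

\sta{Let $S\subseteq I$, and let $\mathcal B$ be a family of pairwise anticomplete paths of $L$, each seeing fewer than $2q$ vertices of $S$. Then there is $Y\subseteq S$ with $|Y|\le2q^2r$ such that all but at most $C_2|I|$ members of $\mathcal B$ see fewer than $q$ vertices of $S\setminus Y$.\label{reduce}}

We first count traces. Let $\Gamma$ be the graph on $S$ in which two vertices are adjacent if some member of $\mathcal B$ sees both. Given $S'\subseteq S$, choose a uniformly random subset $J$ of $S'$. Each edge of $\Gamma[S']$ is a trace on $J$ with probability at least $4^{-q}$. By \eqref{minor}, $\Gamma[S']$ has at most $4^qd|S'|$ edges. So $\Gamma$ has bounded degeneracy, and therefore at most $C_1|S|$ non-empty cliques. This also bounds the number of non-empty traces on $S$.

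Call a trace $Z$ on $S$ \emph{frequent} if $|Z|\ge q$ and at least $4q^2t$ members of $\mathcal B$ have trace $Z$. Let $v_1v_2\cdots$ be such a member, and let $j$ be least such that $\{v_1,\dots,v_j\}$ sees all of $Z$. Some $y\in Z$ has $v_j$ as its first neighbor. The vertices $v_i$ with $j-t<i\le j$ together see fewer than $q$ vertices, so they miss some $x\in Z$. If $v_i$ is the last neighbor of $x$ before $v_j$, then $v_i\cdots v_j$ is an $(\{x\},\{y\})$-link with more than $t$ vertices. At least $t$ members with trace $Z$ give the same pair $(x,y)$, and so we get a $t$-configuration.

Disjoint frequent traces give anticomplete configurations. Hence the union of a maximal family of disjoint frequent traces has at most $2qr$ vertices. It meets the trace of every member that sees at least $q$ vertices of $S$, with at most $4q^2tC_1|I|$ exceptions. Remove this union from $S$ and repeat, for $q$ rounds in all. This proves \eqref{reduce}, with $C_2=4q^3tC_1$.

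\medskip
For $S\subseteq I$, let $\Psi(S)$ be the least number of parts in a partition of $L$ into paths, each seeing fewer than $q$ vertices of $S$. Since $G$ is $K_{1,s}$-free and $L$ is bipartite, at most $2s|I|$ vertices of $L$ have a neighbor in $I$. Using these as singleton parts gives $\Psi(I)\le(4s+3)|I|\le6s|I|$.

\sta{Every $S\subseteq I$ has a subset $Y$ with $|Y|\le4q^2r$ and $\Psi(S\setminus Y)\le\Psi(S)/2+C_3|I|$.\label{potential}}

Take an optimal partition for $S$. In each component of $L$, merge consecutive parts in pairs, possibly leaving one part alone. We get at most $\Psi(S)/2+3|I|$ paths, each seeing fewer than $2q$ vertices of $S$. Divide them alternately into two families of pairwise anticomplete paths, and apply \eqref{reduce} to each family. Let $Y$ be the union of the two resulting sets, and undo the merging for the exceptional paths. This proves \eqref{potential}, with $C_3=3+2C_2$.

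\medskip
Starting from $I$, apply \eqref{potential} $\lceil\log6s\rceil$ times. We reach a set $S$ with $\Psi(S)\le(1+2C_3)|I|$. Since $c$ is large, $|I\setminus S|\le\eps|I|/2$. Each component of $L_0$ therefore sees more than $\eps|I|/2$ vertices of $S$, and so
\[(p-m^2)\eps|I|/2\le q\Psi(S)+4d|I|\le\bigl(q(1+2C_3)+4d\bigr)|I|.\]
This contradicts the choice of $p$.
\end{proof}

\section{Balls of small weight}\label{sec:balls}

A \emph{weight function} on $G$ is a probability distribution $w$ on $V(G)$. Fix $X\subseteq V(G)$. The \emph{$X$-length} of a path is the number of its vertices in $X$. The \emph{$(X,\rho)$-ball} around $v$ consists of the vertices joined to $v$ by a path of $X$-length at most $\rho$. An \emph{$X$-atom} is a single vertex of $X$ or a connected subset of $G\setminus X$.

\begin{theorem}\label{scatter}
Let $H$ be a graph with no isolated vertices, let $p\ge2$ and $\rho\ge1$ be integers, and let $0<\eps<1$. There is an integer $c$ with the following property. Let $G$ have no $H$ induced minor, and let $X\subseteq V(G)$ and $k\ge1$ be such that
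\begin{itemize}
\item $\ta(G\setminus X)\le k$, and
\item $\alpha(N(A_1)\cap\dots\cap N(A_p))\le k$ for all pairwise anticomplete $X$-atoms $A_1,\dots,A_p$.
\end{itemize}
Then for every weight function $w$ there is a set $U$ with $\alpha(U)\le ck$ such that every $(X,\rho)$-ball of $G\setminus U$ has weight less than $\eps$.
\end{theorem}

If the theorem fails, duality gives a random path whose independent copies rarely touch, and we build $H$ from such copies. The second step follows Korhonen and Lokshtanov \cite{kl}. Duality between separators and path packings was applied to tree independence number in \cite{cel}.

\begin{proof}
Let $H'$ be the bipartite graph obtained by subdividing each edge of $H$ three times, and let $m=|V(H')|$ and $a=4\rho+1$. Choose $\gamma\in(0,1)$ with $12a\gamma m^4<\eps^{2m^2}$, and set
\[g=\Bigl\lceil\frac{2ap}{\gamma}\Bigr\rceil,\quad
\delta=\frac{\gamma^p}{2p^2(a+2)},\quad
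b=\Bigl\lceil\max\Bigl\{\frac a\delta,\ g^p,\ 2\Bigl(\frac a\gamma\Bigr)^p\Bigr\}\Bigr\rceil,\quad
c=\Bigl\lceil\frac{2ab}\delta\Bigr\rceil.\]
Suppose that no suitable $U$ exists. Fix a tree decomposition $(T,\chi)$ of $G\setminus X$ whose bags have stability number at most $k$. For connected $A\subseteq G\setminus X$, let $T_A$ be the subtree of nodes whose bags meet $A$.

A set is \emph{small} if it is the union of at most $b$ bags and a subset of $X$ with stability number at most $bk$. A path is \emph{short} if its $X$-length is at most $2\rho$. A short path $P$ splits into at most $a$ atoms, namely the vertices of $P\cap X$ and the components of $P\setminus X$.

\sta{For each pair $(u,v)$ of vertices there is a random set $P(u,v)$, either empty or a short path from $u$ to $v$, with the following property. If $u,v$ are drawn independently from $w$, then $P=P(u,v)$ is non-empty with probability at least $\eps^2$, and meets each fixed small set with probability at most $\delta$.\label{flow}}

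A \emph{routing} assigns to each pair $(u,v)$ the empty set or a short path from $u$ to $v$, so that the pairs receiving a path have total $(w\times w)$-weight at least $\eps^2$. Its \emph{cost} against a small set $S$ is the total weight of the pairs whose paths meet $S$. By the minimax theorem, it suffices to find, for every random small set $S$, a routing of expected cost at most $\delta$.

Call an atom \emph{popular} if it meets $S$ with probability at least $\delta/a$. A stable subset of $X$ has at most $bk$ vertices in $S$, so the popular vertices of $X$ form a set with stability number at most $abk/\delta$. Since $S$ uses at most $b$ bags, at most $ab/\delta$ of the subtrees $T_A$, for popular $A\subseteq G\setminus X$, are pairwise disjoint. For subtrees of a tree the packing and hitting numbers are equal, so at most $ab/\delta$ bags suffice to meet all these atoms. Hence some set $U$ with $\alpha(U)\le ck$ meets every popular atom.

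By assumption, some $(X,\rho)$-ball of $G\setminus U$ has weight at least $\eps$. Join all pairs of its vertices by short paths of $G\setminus U$. These paths contain no popular atom, so each meets $S$ with probability at most $\delta$. This proves \eqref{flow}.

\medskip
Let $P'$ be an independent copy of $P$.

\sta{$P\setminus X$ touches $P'\setminus X$ with probability at most $(a+2)\delta$.\label{outside}}

Assign to each connected $A\subseteq G\setminus X$ a node of $T_A$. Let the load of a node be the expected number of components of $P\setminus X$ assigned to it. The total load is at most $a$, so we can delete at most $a/\delta$ nodes of $T$ to leave components of load at most $\delta$. The bags of these nodes form a small set, which meets $P\cup P'$ with probability at most $2\delta$.

If both paths avoid this set and components $A,A'$ of $P\setminus X$ and $P'\setminus X$ touch, then $T_A$ and $T_{A'}$ intersect, and so lie in the same remaining component of $T$. Given $P$, there are at most $a$ relevant components of $T$, and each receives a component of $P'\setminus X$ with probability at most $\delta$. This proves \eqref{outside}.

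\medskip
Let $Z_1$ be the set of vertices of $X$ that touch $P\cap X$ with probability at least $\gamma$. Let $Z_2$ be the set of vertices of $X$ that touch $P\setminus X$ with probability at least $\gamma$.

\sta{$Z_1$ and $Z_2$ are small.\label{rich}}

Suppose that $Z_1$ has a stable subset $J$ of size $g$. Let $W$ be the set of vertices of $X$ with at least $p$ neighbors in $J$. Then $\alpha(W)\le g^pk$, so $W$ is small. Each vertex of $X\setminus W$ touches at most $p-1$ vertices of $J$. Counting the expected number of vertices of $J$ that touch $P\cap X$ gives $\gamma g\le a(p-1)+\delta g<\gamma g$. This is impossible, so $\alpha(Z_1)<g\le bk$.

Now let $J\subseteq Z_2$ be stable, and take $p$ independent copies of $P\setminus X$. By \eqref{outside}, they are pairwise anticomplete with probability at least $1-\gamma^p/2$. So for each $x\in J$, with probability at least $\gamma^p/2$ they are pairwise anticomplete and all contain a neighbor of $x$. When they are pairwise anticomplete, at most $a^pk$ vertices of $J$ have a neighbor in each. Hence $|J|\le2(a/\gamma)^pk\le bk$. This proves \eqref{rich}.

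\medskip
By \eqref{flow} and \eqref{rich}, $P'\cap X$ touches $P$ with probability at most $2\delta+2a\gamma$. The same holds with $P$ and $P'$ exchanged. Together with \eqref{outside}, this shows that $P$ touches $P'$ with probability at most $(a+6)\delta+4a\gamma\le12a\gamma$.

Let $(V_1,V_2)$ be a bipartition of $H'$. Draw vertices $z_x$, for $x\in V(H')$, independently from $w$. Then, for each edge $e=xy$ with $x\in V_1$, independently draw $P_e$ from the distribution of $P(z_x,z_y)$. Write $f(u,v)=\Pr[P(u,v)\ne\emptyset]$. By two applications of Jensen's inequality, all the $P_e$ are non-empty with probability at least
\[\mathbb E\prod_{x\in V_1,\,y\in V_2}f(z_x,z_y)\ge(\mathbb Ef)^{|V_1||V_2|}\ge\eps^{2m^2}.\]
If $e,e'$ have no common end, then $P_e,P_{e'}$ are independent copies of $P$. By the choice of $\gamma$, there is an outcome in which all the $P_e$ are non-empty and all such pairs are anticomplete.

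For $v\in V(H)$, let $B_v$ be the union of the $P_e$ over the edges $e$ of $H'$ incident with $v$. These sets are connected and pairwise anticomplete. For $uv\in E(H)$, the paths of the two middle edges of the subdivided edge $uv$ have a connected union that meets $B_u$ and $B_v$. Choose a $(B_u,B_v)$-link in this union. It is anticomplete to the other chosen links and to the other sets $B_x$. Thus $H$ is an induced minor of $G$, a contradiction.
\end{proof}

\section{From separability to stability}\label{sec:balanced}

A set $S$ is a \emph{$w$-balanced separator} if every component of $G\setminus S$ has weight at most $1/2$. When $S$ is not one, let $\beta(S)$ be the unique component of larger weight. Note that $\beta(S')\subseteq\beta(S)$ if $S\subseteq S'$ and both are defined. Every tree decomposition has a bag that is a $w$-balanced separator. Conversely:

\begin{lemma}[{\cite[Lemma 7.1]{ti2}}]\label{bs}
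Let $d$ be a positive integer. If for every weight function $w$ the graph $G$ has a $w$-balanced separator with stability number at most $d$, then $\ta(G)\le5d$.
\end{lemma}

The next theorem plays the role that \cite[Lemma 7.2]{hs} plays in \cite{ti8}. It works with balls in place of neighborhoods.

\begin{theorem}\label{one}
For all $t\ge3$ and $\ell\ge2$ there is $c$ such that for all $k\ge1$, every $(\ell,k)$-separable $K_{t,t}$-free graph $G$ with no $t$-configuration satisfies $\ta(G)\le ck$.
\end{theorem}

\begin{proof}
We may assume that $k$ is an integer. Theorem~\ref{scatter} applies with $H=\Theta_t$, $X=V(G)$, $\rho=\ell+4t$ and $\eps=1/2$, and with $t$ in the roles of both $p$ and $k$. Let $h=h(t,\ell)$ be the resulting bound on $\alpha(U)$, and let $L=h+k$. By Lemma~\ref{bs}, we may suppose for a contradiction that for some $w$ there is no $w$-balanced separator with stability number at most $(6h+t)L$.

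A set $S$ \emph{cuts off} a set $A$ if $\beta(S)$ is anticomplete to $A$. A \emph{cluster} is a set $A$ with a vertex, its \emph{center}, at distance at most $2t$ in $G[A]$ from every vertex of $A$. A cluster is \emph{weak} if some $S$ with $\alpha(S)\le L$ cuts it off, and \emph{strong} otherwise.

\sta{There are no $2h$ pairwise anticomplete strong clusters.\label{few}}

Suppose there are. Take $U$ from Theorem~\ref{scatter} for the uniform weight function on their centers. Since $\alpha(U)\le h$, at least $h$ of the clusters avoid $U$; let $A$ be one. Fewer than $h$ centers are at distance less than $\ell+4t$ in $G\setminus U$ from the center of $A$. So another of the clusters, say $B$, avoids $U$ and satisfies $\dist_{G\setminus U}(A,B)\ge\ell$. By separability, some set $S$ disjoint from $A\cup B$ with $\alpha(S)\le L$ separates $A$ from $B$ in $G$. One of $A,B$ lies in a component of $G\setminus S$ other than $\beta(S)$, and is therefore weak. This proves \eqref{few}.

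\sta{There is a set $S$ with $\alpha(S)\le6hL$ such that every cluster contained in $\beta(S)$ is weak.\label{weak}}

Let $S_0$ be the set of vertices $v$ for which $\{v\}$ is strong. Then $\alpha(S_0)<2h$ by \eqref{few}. Take a maximal family of pairwise anticomplete inclusion-minimal strong clusters in $G\setminus S_0$. It has fewer than $2h$ members. Deleting from a member a vertex farthest from its center leaves a smaller cluster. So each member is the union of two weak clusters, and is cut off by a set with stability number at most $2L$. Let $S$ be the union of these sets and $S_0$. A strong cluster in $\beta(S)$ would contain a minimal one, which could be added to the family. This proves \eqref{weak}.

\medskip
Let $D=\beta(S)$.

\sta{There is a union $C$ of at most $t$ clusters in $D$ such that every component of $D\setminus C$ has weight at most $1/2$.\label{cover}}

Fix $v\in D$, and let $V_i$ be the set of vertices at distance at most $i$ from $v$ in $D$. Let $i$ be least such that every component of $D\setminus V_i$ has weight at most $1/2$. If $i\le2t$, take $C=V_i$. Otherwise, let $D'$ be the component of $D\setminus V_{i-1}$ of weight more than $1/2$. For $x\in N_D(D')$, let $P_x$ consist of the last $t$ vertices of a shortest path of $D$ from $v$ to $x$. Each $P_x$ is a $(V_{i-t-1},D')$-link, so a maximal pairwise anticomplete family $P_{x_1},\dots,P_{x_j}$ has $j<t$.

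Let $C$ be the union of the balls of radius $2t$ in $D$ around $x_1,\dots,x_j$. Every vertex of $N_D(D')$ is within distance $2t-1$ of one of these centers. Hence $C$ contains both $N_D(D')$ and $D'\cap V_i$. A connected subset of $D\setminus C$ of weight more than $1/2$ would meet $D'$, and so would lie in $D'\setminus V_i$, contrary to the choice of $i$. This proves \eqref{cover}.

\medskip
By \eqref{weak}, some $S'$ with $\alpha(S')\le tL$ cuts off $C$. Then $\beta(S\cup S')\subseteq D\setminus C$, contrary to \eqref{cover}.
\end{proof}

Next we pass from one configuration to several. We slice the graph twice by distance, in the manner of Klein, Plotkin and Rao \cite{kpr}, and find a configuration that is cheap to separate from most of the weight.

\begin{theorem}\label{many}
For all $r\ge1$ and $t\ge3$ there is $c$ with the following property. Let $\mathcal H$ be a family of graphs such that every $t$-configuration has an induced subgraph in $\mathcal H$. Let $s\ge2$, and let $G$ be a $(K_{t,t},K_{1,s})$-free graph without $r$ pairwise anticomplete induced subgraphs in $\mathcal H$. If every $\mathcal H$-free induced subgraph of $G$ has tree independence number at most $k_0$, then $\ta(G)\le c(k_0+\log s)$.
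\end{theorem}

\begin{proof}
We use induction on $r$. The case $r=1$ is trivial, so let $r\ge2$. Implicit constants depend only on $r$ and $t$. The graph $G$ has no $r\Theta_t$ induced minor, so Theorem~\ref{common} applies. Choose an integer $k=O(k_0+\log s)$ that is at least the bound in Theorem~\ref{common} and at least the bound given by induction for $r-1$. Let $\tau=\ta(G)$.

\sta{There is a set $X$ with $\alpha(X)\le\tau$ and $\ta(G\setminus X)\le k$.\label{modulator}}

Take an optimal tree decomposition $(T,\chi)$, and suppose that no bag works. Then for each node $u$, some component $D_u$ of $G\setminus\chi(u)$ has $\ta(D_u)>k$. So $D_u$ contains $r-1$ pairwise anticomplete members of $\mathcal H$. The nodes whose bags meet $D_u$ lie in one component of $T\setminus u$; let $u$ point to its neighbor in that component. Some two adjacent nodes $u,u'$ point to each other. Then $D_u$ and $D_{u'}$ are anticomplete, which is impossible as $2r-2\ge r$. This proves \eqref{modulator}.

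\medskip
Let $M=10(t+2)$ and $\sigma=2M+t+1$, and fix a weight function $w$. By Theorems~\ref{common} and~\ref{scatter}, there is a set $U$ with $\alpha(U)=O(k)$ such that every $(X,2\sigma)$-ball of $G\setminus U$ has weight less than $1/(2t)$. We claim that $G$ has a $w$-balanced separator with stability number at most $\tau/10+\alpha(U)+k$. Lemma~\ref{bs} then gives $\tau\le\tau/2+O(k)$, and the theorem follows. Suppose the claim is false, and let $D_0=\beta(U)$.

\sta{Let $D\subseteq D_0$ be connected and let $v\in D$. For $u\in D$, let $f(u)$ be the least $X$-length of a path of $D$ from $v$ to $u$. Then there is $S\subseteq D$ with $\alpha(S)\le\tau/M$ such that $f$ varies by less than $2M$ on each component of $D\setminus S$. On a component of weight more than $1/2$ we have $f>\sigma+1$.\label{slice}}

Along an edge, $f$ changes by at most one, and if it changes then the end with the larger value is in $X$. The $M$ sets $\{x\in X\cap D:f(x)\equiv2i\pmod{2M}\}$, for $1\le i\le M$, are therefore pairwise anticomplete. Let $S$ be one with stability number at most $\tau/M$. No edge of $D\setminus S$ goes from a value $j-1$ to a value $j\equiv 2i\pmod{2M}$, which gives the first assertion. A component of weight more than $1/2$ has a vertex with $f>2\sigma$, so on it $f>2\sigma-2M>\sigma+1$. This proves \eqref{slice}.

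\medskip
Apply \eqref{slice} to $D_0$ and any $v\in D_0$, obtaining $S_1$. Let $D_1=\beta(U\cup S_1)$, let $j$ be the minimum of $f$ on $D_1$, and let $A_1=\{u\in D_0:f(u)\le j-t-1\}$. Along a path from $v$ of least $X$-length, $f$ equals the number of vertices of $X$ met so far. It follows that $A_1$ is connected, and that every vertex of $D_1$ is joined to $A_1$ by a path of $D_0$ of $X$-length at most $\sigma$. Also $\dist_{D_0}(A_1,D_1)>t$.

Repeat this inside $D_1$. We obtain $S_2$, the set $D_2=\beta(U\cup S_1\cup S_2)$, and a connected set $A_2\subseteq D_1$ anticomplete to $D_2$. Every vertex of $D_2$ is joined to $A_2$ by a path of $D_1$ of $X$-length at most $\sigma$.

Since $w(D_2)>1/2$, we can greedily choose $z_1,\dots,z_t\in D_2$ so that no two are joined by a path of $D_0$ of $X$-length at most $2\sigma$. Let $Q_i$ be the union of the above paths from $z_i$ to $A_1$ and to $A_2$. The sets $Q_i$ are pairwise anticomplete. Each contains an $(A_1,A_2)$-link, which has at least $t$ vertices because $\dist_{D_0}(A_1,A_2)>t$. So $C=A_1\cup A_2\cup Q_1\cup\dots\cup Q_t$ contains a $t$-configuration, and hence a member of $\mathcal H$.

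For each $i$, apply \eqref{slice} to $D_0$ and $z_i$, obtaining $S'_i$. The corresponding function $f$ is at most $\sigma$ on $Q_i$, so $\beta(U\cup S_i')$ is anticomplete to $Q_i$. Let $S=U\cup S_1\cup S_2\cup S'_1\cup\dots\cup S'_t$. Then $\alpha(S)\le\alpha(U)+\tau/10$, and $\beta(S)$ is anticomplete to $C$. Thus $\beta(S)$ has no $r-1$ pairwise anticomplete members of $\mathcal H$, and so $\ta(\beta(S))\le k$. Adding to $S$ a suitable bag of an optimal tree decomposition of $\beta(S)$ gives a $w$-balanced separator, a contradiction.
\end{proof}

\section{The proofs of Theorems~\ref{star}, \ref{wide} and~\ref{dichotomy}}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{star}]
A 3PC-free graph is $K_{3,3}$-free and, by Lemma~\ref{3pc}, has no $3$-configuration. So the first assertion follows from Theorems~\ref{sepstar} and~\ref{one}. For the second we may assume that $t\ge3$, and we apply Theorem~\ref{many} with $\mathcal H$ the family of 3PCs.
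\end{proof}

\begin{proof}[Proof of Theorem~\ref{wide}]
Let $\mathcal H$ be the family of graphs that have a $t$-configuration. By Theorems~\ref{sepwide} and~\ref{one}, every $\mathcal H$-free induced subgraph of $G$ has tree independence number $O(1+\log\alpha(G))$. Apply Theorem~\ref{many} with $s=\alpha(G)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
A $2$-connected graph with at most two branch vertices is a union of internally disjoint paths between two vertices. So in case (i), $H$ is an induced minor of $r\Theta_{t'}$ for some $r$ and some $t'\ge\max\{t,3\}$, and Theorem~\ref{wide} applies.

For (ii) we use the construction of Pohoata \cite{pohoata} and Davies \cite{davies}. Take $k$ pairwise anticomplete paths $p_{i,1}\cdots p_{i,k}$, and for $1\le j\le k$ add a vertex $x_j$ with neighborhood $\{p_{1,j},\dots,p_{k,j}\}$. The resulting graph $G$ has $n=k(k+1)$ vertices and is bipartite and $K_{2,2}$-free. It has a $K_{k,k}$ minor, so every tree decomposition has a bag of size at least $k+1$. Hence $\ta(G)\ge(k+1)/2\ge\sqrt n/2$.

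Let $H_0$ be a component of $H$ with at least three branch vertices. Suppose that it is an induced minor of $G$, obtained by contracting connected sets $B_u$ for $u\in V(H_0)$, and let $B$ be their union. If $u$ is a branch vertex, then some vertex of $B_u$ has degree at least three in $G[B]$. So there is an index $j(u)$ such that $x_{j(u)}\in B$ and $N[x_{j(u)}]$ meets $B_u$. If $B_v$ also meets $N[x_{j(u)}]$, then $v$ is within distance two of $u$ in $H_0$. In particular, distinct branch vertices have distinct indices.

Choose branch vertices with $j(u_1)<j(u_2)<j(u_3)$, and a path $Q$ from $u_1$ to $u_3$ in $H_0\setminus u_2$. All vertices at distance one or two from $u_2$ have degree two, and none is an end of $Q$. Those at distance one have a neighbor outside $Q$, so they are not on $Q$; the same argument then applies to those at distance two. Therefore $\bigcup_{v\in Q}B_v$ is a connected set that meets $N[x_{j(u_1)}]$ and $N[x_{j(u_3)}]$ and avoids $N[x_{j(u_2)}]$. But the last of these three sets separates the first two, a contradiction. So $G\in\mathcal G$.
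\end{proof}

\section{Algorithmic consequences}\label{sec:alg}

If $\ta(G)\le k$, then a tree decomposition whose bags have stability number at most $8k$ can be found in time $2^{O(k^2)}n^{O(k)}$ \cite{dfgkm}. Given such a decomposition, \textsc{Maximum Weight Independent Set} and \textsc{Maximum Weight Induced Matching} can be solved in time $n^{O(k)}$ \cite{dms}. Theorems~\ref{star} and~\ref{wide} therefore give the following.

\begin{theorem}
For fixed $r\geq 1$ and $t\geq 3$, both problems can be solved in time $n^{O(\log n)}$ on $K_{t,t}$-free graphs with no $r\Theta_t$ induced minor. For $s\geq 2$, they can be solved in time $n^{O(\log s)}$ on (3PC, $K_{1,s}$)-free graphs.
\end{theorem}

\end{document}
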